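\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\mathbf b}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{Wel}^{\mathsf{opt}}}
\newcommand{\E}{\mathbb E}

\title{Autobidding Equilibria in Sponsored Shopping via a Finite Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a sponsored shopping auction, each advertiser bids on a catalog of products and may win several slots at once. D\"utting, Li, Paes Leme, Spendlove, and Teng proved that, under both Generalized Second-Price (GSP) and Vickrey--Clarke--Groves (VCG) payments, these auctions always have an autobidding equilibrium and have Price of Anarchy exactly $2$.

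We give short proofs of both theorems. Autobidding equilibria turn out to be the mixed Nash equilibria of a finite game in which every bidder has two strategies and an auctioneer chooses the ranking. Existence therefore follows from Nash's theorem, with no perturbation, continuity argument, or limit. The welfare bound follows from one exchange argument that covers both payment rules.
\end{abstract}

\section{Introduction}

Online retailers compete for the sponsored positions on a page of search results, and they usually leave the bidding to software. The sponsored shopping model of D\"utting, Li, Paes Leme, Spendlove, and Teng~\cite{DLPST26} describes this market. It has two defining features:
\begin{itemize}
\item \textbf{Catalogs.} An advertiser enters many products in one auction. All products are ranked together by bid, and an advertiser's products do not set prices for one another.
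\item \textbf{Uniform bidding.} An advertiser scales all her values by one multiplier, which she raises for as long as her total value covers her total payment. This is her return-on-investment (ROI) constraint.
\end{itemize}
An \emph{autobidding equilibrium} consists of multipliers and a randomized tie-breaking rule under which every ROI constraint holds, and binds unless the multiplier is at its cap. Existence is not obvious, because values and payments jump whenever two bids cross.

\subsection{Our Results}

We reprove the two main theorems of \cite{DLPST26} in their full generality.

\medskip\noindent
\textbf{Main Result 1} (Theorem~\ref{thm:existence}). Every sponsored shopping auction has an autobidding equilibrium, under GSP payments and under VCG payments.

\medskip\noindent
\textbf{Main Result 2} (Theorem~\ref{thm:poa}). Under either rule, every autobidding equilibrium attains at least half of the optimal welfare, and the factor is tight.

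\medskip
The statements are due to \cite{DLPST26}, and our contribution is the proofs. The only substantial outside result they use is Nash's theorem for finite games. They also yield a bijection between autobidding equilibria and Nash equilibria (Remark~\ref{rem:converse}), and the exact Price of Anarchy (PoA) $2-1/A$ for each fixed multiplier cap $A$ (Remark~\ref{rem:cap}).

\subsection{Technical Contributions}

The existence proof of \cite{DLPST26} adds noise to the bids and shows, through volumes of moving polytopes, that expected values and payments become continuous. It then applies Brouwer's theorem with a relaxed ROI constraint, and extracts convergent subsequences of multipliers and tie-breaking rules as the noise vanishes.

We avoid the discontinuity by letting a separate player, the auctioneer, choose the ranking. \emph{Once the ranking is fixed, a bidder's value is a constant and her payment is a linear function of the other bidders' multipliers.} By linearity, a multiplier in $[1,A]$ can be replaced by a lottery over $\{1,A\}$ with the same mean. The result is an ordinary finite game, whose best-response conditions are the conditions defining an autobidding equilibrium.

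For the PoA, we follow \cite{DLPST26} in showing that welfare plus revenue is at least the optimal welfare, and in splitting the click-through rates into layers. Their proof builds an optimal allocation tailored to the given one, proves a disjoint ownership property for it, and analyzes GSP and VCG separately. We use any optimal allocation, pair wrongly displayed items with wrongly omitted ones arbitrarily, and discard the pairs that lose no welfare. Each remaining pair has two different owners. This weak form of disjoint ownership is immediate, and each payment rule then takes a sentence or two.

\subsection{Related Work}

\paragraph{Autobidding and PoA.}
The factor $2$ for ROI-constrained bidders, and the method of comparing welfare plus revenue with the optimum, go back to Aggarwal, Badanidiyuru, and Mehta~\cite{ABM19}. Deng, Mao, Mirrokni, and Zuo~\cite{DMMZ21} treat position auctions~\cite{EOS07,Var07} in which each bidder has one ad per auction.

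\paragraph{Autobidding Equilibrium.}
Existence for second-price auctions was proved by smoothing, in \cite{CKSS22} for budgets and in \cite{LT24} for ROI constraints. Afiouni and Kroer~\cite{AK26} use smoothing for budget pacing in abstract mechanisms with monotone payments. Filos-Ratsikas, Hansen, H{\o}gh, and Hollender~\cite{FHHH24} obtain second-price equilibria without smoothing, as fixed points of circuits with optimization gates.

After \cite{DLPST26}, the closest work is by Hansen, Li, and Nie~\cite{HLN26}. They place GSP sponsored shopping in $\mathsf{FIXP}$, which gives a second existence proof for GSP. Their circuit uses sorting networks, Heaviside pseudogates, and a quantile coupling in order to have polynomial size. Our game is exponentially large, so it does not recover their complexity bound. They also show that approximate equilibria are $\mathsf{PPAD}$-hard to compute, and Huang, Liu, and Yan~\cite{HLY26} show that the exact problem is $\mathsf{FIXP}$-complete.

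\paragraph{Auxiliary Games.}
The devices in our game are classical. Arrow and Debreu~\cite{AD54} add a fictitious player to enforce market conditions. Simon and Zame~\cite{SZ90} make tie-breaking part of the equilibrium. Daskalakis, Goldberg, and Papadimitriou~\cite{DGP09} represent a real number by the mixed strategy of a two-strategy player. We have not seen autobidding equilibria identified with the Nash equilibria of a finite game before.

\section{Preliminaries}

We use the model of \cite{DLPST26}. There are $n$ bidders, and bidder $i$ owns a set $I_i$ of $m$ items. Each item $x$ has a value $v_x\ge0$, and $N=nm$ is the total number of items. There are $K\le N$ slots, with click-through rates $c_1\ge\dots\ge c_K\ge0$. We put $c_k=0$ for $k>K$.

\paragraph{Allocation Rule.}
An \emph{allocation} is a ranking $a=(a(1),\dots,a(N))$ of all items, and $\Omega$ is the set of allocations. An allocation is \emph{valid} under bids $\bb\ge0$ if $b_{a(1)}\ge\dots\ge b_{a(N)}$. Bidder $i$'s value, the welfare, and the optimal welfare are
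\[
V_i(a)=\sum_{k:\,a(k)\in I_i}c_kv_{a(k)},\qquad
\Wel(a)=\sum_iV_i(a),\qquad
\OPT=\max_{a\in\Omega}\Wel(a).
\]

We use the \emph{rearrangement inequality}: for weights $w_1\ge\dots\ge w_N$, the valid allocations maximize $\sum_kw_kb_{a(k)}$, and they are the only maximizers if the weights are strictly decreasing. Indeed, all valid allocations give the same sum, and swapping an adjacent pair that is out of order raises the sum by $(w_k-w_{k+1})(b_{a(k+1)}-b_{a(k)})$.

\subsection{GSP and VCG Auctions}

Let $a$ be valid under $\bb$. In GSP, an item's price per click is the highest bid that another bidder has below it, or zero if there is none:
\[
P_i^{\mathrm{GSP}}(a,\bb)=\sum_{k:\,a(k)\in I_i}c_k\cdot\max\{b_{a(\ell)}:\ell>k,\ a(\ell)\notin I_i\}.
\]
For VCG, let $W(a,\bb)=\sum_kc_kb_{a(k)}$, and let $\bb_{-i}$ be $\bb$ with bidder $i$'s bids set to zero. Then
\[
P_i^{\mathrm{VCG}}(a,\bb)=\max_{a'\in\Omega}W(a',\bb_{-i})-W(a,\bb_{-i}).
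\]
We omit the superscript in statements that apply to both rules. The revenue is $\Rev(a,\bb)=\sum_iP_i(a,\bb)$. When a distribution $\pi$ on $\Omega$ appears in place of $a$, we mean the expectation over $a\sim\pi$.

\subsection{Autobidding Equilibria}

Fix a cap $A\ge1$. A vector of multipliers $\alpha\in[1,A]^n$ induces the bids $\bb(\alpha)$ given by $b_x(\alpha)=\alpha_iv_x$ for $x\in I_i$.

\begin{definition}[Autobidding equilibrium \cite{DLPST26}]\label{def:eq}
Let $\alpha\in[1,A]^n$ and let $\pi$ be a distribution on $\Omega$. The pair $(\alpha,\pi)$ is an \emph{autobidding equilibrium} if:
\begin{itemize}
\item[(a)] every allocation in the support of $\pi$ is valid under $\bb(\alpha)$;
\item[(b)] $V_i(\pi)\ge P_i(\pi,\bb(\alpha))$ for every bidder $i$;
\item[(c)] $\alpha_i=A$ for every bidder $i$ whose inequality in (b) is strict.
\end{itemize}
\end{definition}

\section{Equilibrium Existence}

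\begin{theorem}\label{thm:existence}
Every sponsored shopping auction with GSP or VCG payments has an autobidding equilibrium.
\end{theorem}

We use Nash's theorem~\cite{Nash51}: in a game with finitely many players and finitely many pure strategies, there are independent mixed strategies such that every pure strategy played with positive probability is a best response to the other players' mixed strategies.

\subsection{The Finite Game}

We first write the payments without maxima. For any allocation $a$, valid or not, let $y(a,k)$ be the first item after position $k$ whose owner differs from the owner of $a(k)$. Let $a^i$ be obtained from $a$ by moving bidder $i$'s items to the end, keeping the order otherwise. Define
\[
L_i^{\mathrm{GSP}}(a,\bb)=\sum_{k:\,a(k)\in I_i}c_k\,b_{y(a,k)},\qquad
L_i^{\mathrm{VCG}}(a,\bb)=W(a^i,\bb_{-i})-W(a,\bb_{-i}),
\]
where a term is omitted if $y(a,k)$ does not exist. For fixed $a$, both expressions are linear in $\bb$, and neither involves bidder $i$'s own bids.

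\begin{lemma}\label{lem:linear}
If $a$ is valid under $\bb=\bb(\alpha)$, then $P_i(a,\bb)=L_i(a,\bb)\le\alpha_iV_i(a)$.
\end{lemma}

\begin{proof}
For GSP, bids are non-increasing along $a$. So $y(a,k)$ has the highest competing bid below position $k$, and this bid is at most $b_{a(k)}$.

For VCG, $a^i$ is valid under $\bb_{-i}$, so it maximizes $W(\cdot,\bb_{-i})$. This gives the equality. The inequality follows from
\[
W(a^i,\bb_{-i})\le W(a^i,\bb)\le W(a,\bb)=W(a,\bb_{-i})+\alpha_iV_i(a).\qedhere
\]
\end{proof}

The game has $n+1$ players. The \emph{auctioneer} chooses an allocation $a\in\Omega$, and each bidder $i$ chooses a number $s_i\in\{1,A\}$. Their payoffs are, respectively,
\[
u_0(a,s)=-\sum_{k=1}^Nk\cdot b_{a(k)}(s),\qquad
u_i(a,s)=s_i\cdot\bigl(V_i(a)-L_i(a,\bb(s))\bigr).
\]
Thus the auctioneer wants to sort the bids, and a bidder wants a high multiplier exactly when her value exceeds her payment.

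\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}
Take a mixed Nash equilibrium of the game. Let $\pi$ be the auctioneer's strategy and let $\alpha_i=\E[s_i]\in[1,A]$.

Since $u_0$ is linear in $s$, the auctioneer's expected payoff from $a$ is $-\sum_kk\cdot b_{a(k)}(\alpha)$. By the rearrangement inequality, the best responses are exactly the allocations valid under $\bb(\alpha)$. This proves (a).

For fixed $a$, the quantity $L_i(a,\bb(s))$ is linear in $(s_j)_{j\ne i}$ and does not involve $s_i$. The players randomize independently, so bidder $i$'s expected payoff from $s_i$ is $s_ig_i$, where
\[
g_i=V_i(\pi)-L_i(\pi,\bb(\alpha))=V_i(\pi)-P_i(\pi,\bb(\alpha)).
\]
The second equality holds by (a) and Lemma~\ref{lem:linear}. If $g_i>0$, her only best response is $A$, so $\alpha_i=A$. This proves (c). If $g_i<0$, her only best response is $1$, so $\alpha_i=1$. But then Lemma~\ref{lem:linear} gives $g_i\ge0$, a contradiction. This proves (b).
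\end{proof}

\begin{remark}[The converse]\label{rem:converse}
Let $(\alpha,\pi)$ be an autobidding equilibrium, and let bidder $i$ play the unique lottery on $\{1,A\}$ with mean $\alpha_i$. The auctioneer is best-responding by (a). By (b) and (c), each bidder has $g_i=0$, or has $g_i>0$ and plays $A$, so she is best-responding too. Hence autobidding equilibria are in bijection with the Nash equilibria of the game.
\end{remark}

\begin{remark}[Using Brouwer's theorem instead]\label{rem:brouwer}
One can replace Nash's theorem by Brouwer's, the tool used in \cite{DLPST26}. Let $C=[1,A]^n\times\Delta(\Omega)$, where $\Delta(\Omega)$ is the simplex of distributions. For $z=(\alpha,\pi)\in C$, let $F(z)$ have the coordinates $V_i(\pi)-L_i(\pi,\bb(\alpha))$ for $i\in[n]$ and $u_0(a,\alpha)$ for $a\in\Omega$. These are polynomials, so the map $z\mapsto\Pi_C(z+F(z))$ has a fixed point $z$, where $\Pi_C$ is Euclidean projection. Such a point maximizes $\langle F(z),\cdot\rangle$ over $C$, which gives the best-response conditions used above. In the $\alpha$-coordinates, this map is the update rule of \cite{DLPST26} without the noise.

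This version allows $L_i$ to involve bidder $i$'s own bids. It therefore also covers GSP with self-pricing, a variant noted in \cite{DLPST26}: take $y(a,k)=a(k+1)$.
\end{remark}

\section{Price of Anarchy}

\begin{theorem}\label{thm:poa}
Under GSP or VCG payments, every autobidding equilibrium $(\alpha,\pi)$ satisfies $\Wel(\pi)\ge\frac12\OPT$. For neither rule can $\frac12$ be replaced by a larger constant.
\end{theorem}

The bound rests on the following lemma, which we prove in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:cover}
If $\alpha\in[1,A]^n$ and $a$ is valid under $\bb=\bb(\alpha)$, then $\Wel(a)+\Rev(a,\bb)\ge\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
Summing (b) over the bidders gives $\Wel(\pi)\ge\Rev(\pi,\bb(\alpha))$. By (a), we may average Lemma~\ref{lem:cover} over $\pi$, and so
\[
2\,\Wel(\pi)\ge\Wel(\pi)+\Rev(\pi,\bb(\alpha))\ge\OPT.
\]
Example~\ref{ex:tight} shows tightness.
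\end{proof}

The example is that of \cite{DLPST26}, with one value adjusted so that the winner's ROI constraint binds. It is then an equilibrium for every sufficiently large cap.

\begin{example}[Tightness]\label{ex:tight}
Let $0<\varepsilon\le1$ and $A\ge1/\varepsilon$. There are $K$ slots with click-through rate $1$, and two bidders. Bidder~1 has one item of value $K-(K-1)\varepsilon\ge1$ and $K-1$ items of value $\varepsilon$. Bidder~2 has $K$ items of value $1$.

Take $\alpha=(1/\varepsilon,1)$. All of bidder~1's bids are at least $1$, so some valid allocation gives her every slot. Under either rule, her value and her payment both equal $K$, while bidder~2's both equal $0$. This is an equilibrium with welfare $K$.

The optimum keeps bidder~1's best item and gives the other slots to bidder~2, so $\OPT=K+(K-1)(1-\varepsilon)$. The ratio is $1+(1-\varepsilon)(1-1/K)$, which tends to $2$ as $\varepsilon\to0$ and $K\to\infty$.
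\end{example}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{sec:lemma}

\begin{proof}
Let $a^*$ rank the items by value, with ties broken arbitrarily. It is optimal by the rearrangement inequality. By Lemma~\ref{lem:linear}, we must show that
\[
\Wel(a^*)-\Wel(a)\le\sum_iL_i(a,\bb).
\]
With $a$, $a^*$ and $\bb$ fixed, both sides are linear in the vector $c$, and the validity of $a$ does not depend on $c$. Every non-increasing, nonnegative $c$ is a nonnegative combination of vectors $(1,\dots,1,0,\dots,0)$. So it suffices to treat $c_1=\dots=c_K=1$, for each $K$.

Let $S$ and $T$ be the sets of the first $K$ items of $a$ and of $a^*$. Pair the items $x\in S\setminus T$ one-to-one with the items $y\in T\setminus S$, in any way, and call a pair $(x,y)$ \emph{bad} if $v_y>v_x$. Since values are nonnegative and multipliers are at least $1$,
\begin{equation}\label{eq:loss}
\Wel(a^*)-\Wel(a)\le\sum_{(x,y)\text{ bad}}(v_y-v_x)\le\sum_{(x,y)\text{ bad}}b_y.
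\end{equation}
The items of a bad pair have different owners. Otherwise they would share a multiplier, giving $b_y>b_x$, although $a$ ranks $x$ above $y$.

It remains to see that each bidder $i$ pays at least $\sum b_y$, summed over the bad pairs $(x,y)$ with $x\in I_i$.
\begin{itemize}
\item \textbf{GSP.} The item $y$ lies below $x$ and belongs to another bidder, so the price of $x$ is at least $b_y$.
\item \textbf{VCG.} Swap $x$ and $y$ in $a$ for each of these pairs. The resulting allocation $a'$ satisfies $W(a',\bb_{-i})-W(a,\bb_{-i})=\sum b_y$, and this is a lower bound on her payment.\qedhere
\end{itemize}
\end{proof}

Self-pricing can only raise GSP prices, so Lemma~\ref{lem:cover} and the bound of Theorem~\ref{thm:poa} hold for that variant as well.

\begin{remark}[A fixed cap]\label{rem:cap}
In a bad pair, $v_x\ge b_x/A\ge b_y/A$. Hence $v_y-v_x\le(1-1/A)\,b_y$. Using this in \eqref{eq:loss}, the same proof gives $\Wel(a)+(1-1/A)\Rev(a,\bb)\ge\OPT$, so the PoA is at most $2-1/A$. Example~\ref{ex:tight} with $\varepsilon=1/A$ and $K\to\infty$ shows that it equals $2-1/A$.
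\end{remark}

\section{Conclusion and Future Directions}

Both theorems of \cite{DLPST26} become simple once the ranking is held fixed. Linearity of payments in the bids turns the equilibrium problem into a finite game. Linearity in the click-through rates reduces the welfare bound to identical slots.

Two questions are suggested by the game. The first is whether the auctioneer's strategy can be described compactly for VCG, as \cite{HLN26} do for GSP. The second is whether learning dynamics in this game say anything about the autobidding dynamics that \cite{DLPST26} propose to study.

\end{document}
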